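# Chunking Tasks for a Population of Present-Biased Agents

Claude

*Autonomous unpublished manuscript*

## Abstract

Students in one class procrastinate to different degrees, yet they all get the same assignment. How should it be broken into chunks? Halpern and Saraf studied this question for two types of present-biased agents, and left open the cases of arbitrarily many types and of a continuous distribution. We determine the complexity of both. With $m$ types and $k$ chunks per edge, an $n$-vertex task graph can be chunked near-optimally in time $(nk)^{O(m)}$, and the exponent is optimal under the Exponential Time Hypothesis. With biases distributed over $[a,B]$, the best approximation ratio achievable in polynomial time is exponential unless P = NP, and its base is exactly $1/(1-(1-1/B)^k)$. Extra chunks change the picture. If every vertex offers at most two options, *one* extra chunk per edge lets us efficiently come within $1+\varepsilon$ of the best worst-case cost achievable with $k$ chunks. For general graphs we find the exact price. With $K$ chunks, the optimal worst-case cost for $k$ chunks can be matched efficiently if $(1-1/B)^K\le(1-1/a)^k$. Otherwise it is NP-hard to come within an exponential factor of it, even with three options per vertex.

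## 1 Introduction

An instructor who splits a project into steps hands the same steps to everyone. Some students need little help, some need a great deal, and the instructor rarely knows which are which. Can a single chunking be designed well for all of them?

We work in the model of Kleinberg and Oren (2014). A task is a directed acyclic graph with edge costs. An agent with bias $b>1$ repeatedly plans a cheapest route to the end, but inflates the cost of the next step by a factor of $b$. Halpern and Saraf (2023) let a designer split each edge into at most $k$ chunks. They showed that chunking an edge of the shortest path can lower the agent's effective bias toward it to
$$S_k(b)=\frac{1}{1-q_b^{\,k}},\qquad\text{where } q_b=1-\frac1b.$$
They gave graph-chunking algorithms for one type of agent, for two types, and for many types that must share a path. Their first open problem asks for an arbitrary number of types, and for a continuously distributed bias.

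The difficulty is that an agent's cost is neither monotone nor continuous in its bias. Suppose we design for a fine grid of types. A type between two grid points may follow one neighbor at one vertex and the other neighbor at the next. The resulting path can be exponentially more expensive than either of theirs. We show that this obstacle is real, and we find exactly how many additional chunks remove it. For biases in $[a,B]$, the relevant quantity is
$$\rho=\frac{\ln q_a}{\ln q_B}.$$
The table compares efficiently computable designs that use $K$ chunks per edge with the best design that uses $k$. The objective is the largest cost paid by any type, and $k,K,a,B,\varepsilon$ are constants.

| Chunks allowed | Out-degree at most 2 | Arbitrary graphs |
|---|---|---|
| $K=k$ | ratio $S_k(B)^n$, with optimal base | ratio $S_k(B)^n$, with optimal base |
| $k<K<\rho k$ | ratio $1+\varepsilon$ | NP-hard within $2^{\Omega(n)}$, even at out-degree 3 |
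| $K\ge\rho k$ | ratio $1$ | ratio $1$ |

For example, take biases in $[2,3]$ and $k=10$. Eighteen chunks make the problem easy and seventeen leave it hard. If all decisions are binary, as in "do it now or put it off," eleven suffice.

The hardness results also hold for average cost. For that objective, one extra chunk again suffices on binary graphs, provided we may disregard an $\varepsilon$ fraction of the population. We show that this proviso cannot be dropped.

Design for heterogeneous agents was proposed by Kleinberg and Oren, who studied how to divide a single task for a population. The closest work on general graphs, apart from that of Halpern and Saraf, is by Albers and Kraft (2017). They use penalty fees to make every bias in a given set finish the task, and obtain a 2-approximation by designing around an extreme type. Our simplest algorithm also designs around an extreme type. Gravin et al. (2016) study a bias that is redrawn at every step, whereas our agents keep theirs. Guiding an agent by editing edges is hard even for one known type (Tang et al., 2017; Albers and Kraft, 2019; Belova et al., 2026). Chunking for one type is easy, so our hardness comes entirely from heterogeneity. Granting an algorithm more resources than its benchmark is a classical idea (Sleator and Tarjan, 1985; Bulow and Klemperer, 1996).

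In Section 2 we set up the model. In Section 3 we find how many chunks let a more biased agent imitate a less biased one on a single edge. Section 4 gives algorithms for arbitrary graphs, including the case of $m$ types. Section 5 proves that one extra chunk suffices for binary decisions. Section 6 proves the matching lower bounds.

## 2 Chunking Model

A task graph has $n$ vertices, rational edge costs $c_e\ge0$, a start $s$, and an end $t$ reachable from every vertex. Let $d(v)$ be the cost of a cheapest path from $v$ to $t$, and assume $d(s)>0$. At $u$, an agent of *type* $b$ takes the edge $e=(u,v)$ minimizing $bc_e+d(v)$. We subtract $d(u)$ from all perceived costs at $u$, and write
$$\delta_e=c_e+d(v)-d(u),\qquad L_e(b)=(b-1)c_e+\delta_e,\qquad \alpha_u(b)=\min_{e\text{ leaving }u} L_e(b).$$
The function $\alpha_u$ is concave and nondecreasing, and $\alpha_u(1)=0$. The edge that type $b$ takes when nothing is chunked is its *default*.

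Chunking $e=(u,v)$ replaces it by a path of $\ell$ chunks, with costs $x_1,\dots,x_\ell\ge0$ summing to $c_e$. Each new vertex receives a copy of every other original edge leaving $u$. This is the construction of Halpern and Saraf, which we apply to each chunked edge separately. It does not change $d$ on the original vertices.

Let $y_i=x_1+\dots+x_i$. After $i<\ell$ chunks, a cheapest route either finishes $e$ or leaves by a copied edge, so it costs $d(u)+\min(0,\delta_e-y_i)$. The perceived cost of chunk $i$ is therefore
$$p_i(b)=\begin{cases}(b-1)x_i+\min(x_i,\ \delta_e-y_{i-1})&\text{if } i<\ell,\\ (b-1)x_\ell+\delta_e-y_{\ell-1}&\text{if } i=\ell.\end{cases}\tag{1}$$
Note that $p_i\le L_e$. As in Halpern and Saraf, a chunk wins ties against an unchunked edge, and other ties follow a fixed order on vertices. The designer names the new vertices, and so decides ties between two first chunks.

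An agent at $u$ thus behaves as follows. The *opening value* of an edge is $p_1$ if it is chunked and $L_e$ otherwise. The agent *starts* the edge with the least opening value. If that edge is unchunked, it is the agent's default. If it is chunked, the agent continues as long as it *passes* each chunk, meaning $p_i(b)\le\alpha_u(b)$. At the first chunk it fails, it abandons the edge and takes its default. It still pays for the $y_{i-1}$ units already done, which we call *waste*. We say that the agent *traverses* the original edge that it finally completes.

Call $e$ *$k$-feasible* for $b$ if $b$ passes every chunk of some splitting of $e$ into at most $k$ chunks. We allow $\ell=1$ here. To use such a splitting in a design, we append a chunk of cost $0$ so that it wins ties.

A *$k$-design* splits each edge into at most $k$ chunks, where $k\ge2$ is given in unary. Any edge that $b$ traverses under a $k$-design is $k$-feasible for $b$.

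A *population* is a distribution $F$ of types in $[a,B]$, where $1<a<B$ are rational. Its set of types is either a finite list or the whole interval. The *worst-case cost* of a design is the supremum of the costs paid by these types, and its *mean cost* is the expectation under $F$. Let $W_k$ and $M_k$ be the respective infima over $k$-designs.

Several arguments use the following constraint on how types sort themselves.

**Lemma 1.** *Let $e\ne f$ leave $u$, with $\delta_e\le\min(c_e,\delta_f)$. Under any design, if $b$ starts $f$, then no $b'>b$ starts $e$.*

*Proof.* Let $x$ and $x'$ be the costs of the first chunks of $e$ and $f$, counting an unchunked edge as one chunk. The opening value of $e$ is $(b-1)x+\min(x,\delta_e)$. That of $f$ has slope $x'$ and is at least $(b-1)x'+\min(x',\delta_f)$.

Suppose $b'$ starts $e$. Both types break ties in the same way, so the switch from $f$ to $e$ requires $x<x'$. But then $e$ has a strictly smaller opening value than $f$ for every type, and $b$ would not start $f$. ∎

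## 3 Edge-Chunking for a Range of Biases

### 3.1 Edges on the shortest path

We first restate the optimal chunking of Halpern and Saraf, which extends the single-edge result of Kleinberg and Oren.

**Lemma 2.** *Let $\delta_e=0$ and $\alpha\ge0$. The edge $e$ has a splitting into at most $k$ chunks with all $p_i(b)\le\alpha$ if and only if $\alpha\ge(S_k(b)-1)c_e$. In that case, greedily making each chunk as large as possible gives such a splitting.*

*Proof.* Here $p_i(b)=(b-1)x_i-y_{i-1}$. So $p_i(b)\le\alpha$ is equivalent to $y_i+\alpha\le(y_{i-1}+\alpha)/q_b$. Hence $k$ chunks suffice exactly when $c_e+\alpha\le\alpha/q_b^k$, which is the stated condition. ∎

When the condition holds with equality, $x_i$ is proportional to $q_b^{k-i}$ and every $p_i(b)$ equals $(S_k(b)-1)c_e$. We call this the *geometric splitting for $b$*.

### 3.2 Arbitrary edges

By Lemma 2, $K$ chunks do as much for type $B$ on a shortest-path edge as $k$ chunks do for type $a$ exactly when $S_K(B)\le S_k(a)$. This condition is equivalent to $q_B^K\le q_a^k$, and to $K\ge\rho k$. Off the shortest path, optimal chunkings have a constant phase followed by a geometric phase, and one might expect to lose a chunk where the phases meet. In fact nothing is lost.

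**Lemma 3.** *Let $K\ge\rho k$ and $\alpha\ge0$. If an edge has a splitting into at most $k$ chunks with all $p_i(a)\le\alpha$, then it has a splitting into at most $K$ chunks with all $p_i(B)\le\alpha$. A splitting of the latter kind can be found in polynomial time whenever one exists.*

The proof is in Appendix A.

## 4 Chunking Task Graphs for Many Types

### 4.1 With enough extra chunks

Lemma 3 lets the whole population follow any path available to its least biased member.

**Theorem 1.** *Let $K\ge\rho k$ and $b^*\in[a,B]$. In polynomial time we can find a $K$-design under which all types in $[b^*,B]$ follow one path, without waste. This path costs no more than any type in $[a,b^*]$ pays under any $k$-design.*

*Proof.* Keep each edge $(u,v)$ that has a splitting into at most $K$ chunks with all $p_i(B)\le\alpha_u(b^*)$. Find a cheapest $s$–$t$ path of kept edges, and chunk only its edges, using these splittings. Every $b\in[b^*,B]$ follows this path, because
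$$p_i(b)\le p_i(B)\le\alpha_u(b^*)\le\alpha_u(b).$$

Now suppose that $b\in[a,b^*]$ traverses $e$ under a $k$-design. Then $e$ has a splitting into at most $k$ chunks with $p_i(a)\le p_i(b)\le\alpha_u(b)\le\alpha_u(b^*)$. By Lemma 3, $e$ was kept. ∎

Taking $b^*$ to be the least type gives worst-case cost at most $W_k$. Taking $b^*$ to be the $\varepsilon$-quantile of $F$ makes all but an $\varepsilon$ fraction of the population pay at most $M_k/\varepsilon$.

### 4.2 The cost ratio without extra chunks

Halpern and Saraf bound the cost ratio of one known type by $S_k(b)^n$. A single design achieves the corresponding bound for everyone.

**Theorem 2.** *In polynomial time we can find a $k$-design under which every type $b\le B$ pays at most $S_k(B)^n\,d(s)$.*

*Proof.* At each vertex $u$, give one edge $e$ with $\delta_e=0$ the geometric splitting for $B$. Its chunks increase in size and have equal perceived cost at $B$. Thus $p_i(b)\le p_1(b)$ for $b\le B$, and every type that starts $e$ completes it.

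A type that starts another edge $f$ has
$$\delta_f\le L_f(b)\le p_1(b)\le(S_k(B)-1)\,d(u).$$
So there is no waste, and every traversed edge $(u,v)$ satisfies $c_{(u,v)}+d(v)\le S_k(B)\,d(u)$. The bound follows by induction along the agent's path. ∎

### 4.3 A fixed number of types

Next we allow $m$ types to take different paths. We use the pebbling method of Fortune, Hopcroft and Wyllie (1980), with a linear program at each step.

**Theorem 3.** *For a population of $m$ types, we can compute $M_k$ and a $k$-design of mean cost at most $(1+\varepsilon)M_k$ in time $(nk)^{O(m)}\log(2/\varepsilon)^{O(1)}$. We can find a $k$-design of worst-case cost at most $(1+\varepsilon)W_k$ in time $(nk/\varepsilon)^{O(m)}$. Both bounds omit a polynomial in the input length.*

*Proof.* Fix a topological order. A state lists one original vertex for each type. From a state, take the earliest listed vertex $u$, choose the chunkings at $u$, and advance the set $I$ of types located there. Every type that ever visits $u$ belongs to $I$. Moreover, chunkings at $u$ affect no decision elsewhere. So each vertex is designed at most once, and it suffices to optimize each transition and find a cheapest route through the $n^m$ states.

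An edge that no type in $I$ starts may be left unchunked. For the remaining edges, enumerate:

- the edge each type starts, and the chunk, if any, at which it abandons that edge;
- the number of chunks of each started edge, and the index, if any, at which $y_i$ first exceeds $\delta_e$;
- the tie-breaking order of the chunked edges.

There are $(nk)^{O(m)}$ such patterns. By (1), the chunk costs that produce a given pattern are described by strict and weak linear inequalities, and each type's waste is linear in them. Linear programming decides whether this set is nonempty, and minimizes the weighted waste over its closure. Mixing the minimizer with a point of the set brings us within $\varepsilon d(s)/n$ of the infimum. This proves the first claim.

For the second, guess a bound $T$ and measure payments in units of $\varepsilon T/n$. Each transition also specifies an integer upper bound on each moving type's payment, which is one more linear constraint. The state records each type's total, which may not exceed $n/\varepsilon+n$ units. This search succeeds if some design has worst-case cost at most $T$, and any design it returns has worst-case cost at most $(1+\varepsilon)T$. By Theorem 2, it suffices to try $T=(1+\varepsilon)^jd(s)$ for polynomially many $j$. Finally, rescale $\varepsilon$. ∎

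## 5 One Extra Chunk

In this section every vertex has out-degree at most two. We show that one more chunk lets us move each boundary between behaviors to a prescribed position. Whole intervals of types then act alike, which removes the hybrid paths described in the introduction. We start with the typical binary decision.

**Lemma 4.** *Suppose the edges leaving $u$ are $e$ and $f$, with $\delta_e=0<\delta_f$ and $c_f<c_e$. Under any design, if $b$ traverses $f$, so does every $b'>b$.*

*Proof.* The perceived cost of a chunk of $f$ has slope at most $c_f$, and $\alpha_u$ has slope at least $c_f$. So a chunk of $f$ that one type passes is passed by all higher types. If $b$ starts $f$, then so does $b'$ by Lemma 1, and both complete it.

Otherwise $b$ starts $e$ and abandons it at some chunk $i$. Then $f$ is the default of $b$, and hence of $b'$. The function $p_i-\alpha_u$ is convex, nonpositive at $1$, and positive at $b$. It is therefore positive at $b'$, so $b'$ cannot complete $e$. ∎

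Say that $\tau$ is *close to* $r$ if $r\le\tau$ and $q_\tau^{k+1}\le q_r^k$. Given *representatives* $r_1<\dots<r_m$, choose $\tau_j$ close to $r_j$, with $\tau_j\le r_{j+1}$ for $j<m$. Define disjoint *cells* $C_1=[r_1,\tau_1]$ and $C_j=[r_j,\tau_j]\setminus\{\tau_{j-1}\}$.

**Lemma 5.** *On a graph of out-degree at most two, any $k$-design $X$ can be converted in polynomial time into a $(k+1)$-design $Y$ with the following property. Under $Y$, every type in $C_j$ traverses the same edges as $r_j$ does under $X$, and pays no more.*

The proof is in Appendix B. The lemma is useful because few cells cover the whole range. If $\tau>r$ is not close to $r$, then $\ln q_r/\ln q_\tau>(k+1)/k$. Hence
$$\text{an increasing sequence in }[a,B]\text{ has at most }(k+1)\ln\rho\text{ steps that are not close.}\tag{2}$$

**Theorem 4.** *Fix $k,a,B$ and $\varepsilon>0$, and consider graphs of out-degree at most two.*

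*(a) For any population, a $(k+1)$-design of worst-case cost at most $(1+\varepsilon)W_k$ can be found in polynomial time. The population follows only $O(1+k\ln\rho)$ distinct paths.*

*(b) For any atomless $F$, a randomized polynomial-time algorithm finds a $(k+1)$-design $Y$ and a set $\Omega$ of types, with $F(\Omega)\ge1-\varepsilon$ and*
$$\mathbb E\int_\Omega \mathrm{cost}_Y(b)\,dF(b)\le(1+\varepsilon)M_k .$$

In (b), the expectation is over the algorithm's randomness. The algorithm queries the quantile function $Q$ of $F$ and does arithmetic on the answers at unit cost. Its linear programs have constant size.

*Proof.* (a) If the types fill $[a,B]$, choose a rational grid $a=r_1<\dots<r_{m+1}=B$ with $m=O(1+k\ln\rho)$ in which each point is close to its predecessor, and put $\tau_j=r_{j+1}$. For a finite list, let $r_j$ be the least uncovered type and $\tau_j$ the greatest listed type close to it. By (2), the same bound on $m$ holds.

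In both cases the representatives belong to the population. So Theorem 3 finds a $k$-design under which each of them pays at most $(1+\varepsilon)W_k$. Now apply Lemma 5.

(b) Let $m=\lceil(1+(k+1)\ln\rho)/\varepsilon\rceil$ and draw $U$ uniformly from $(0,1)$. Put $r_j=Q((j-1+U)/m)$ for $j\le m$, and $r_{m+1}=B$. Set $\tau_j=r_{j+1}$ if $r_{j+1}$ is close to $r_j$, and $\tau_j=r_j$ otherwise. Let $\Omega$ be the union of the cells. Each cell, each omitted gap, and the interval below $r_1$ has probability at most $1/m$. Thus $F(\Omega)\ge1-\varepsilon$ by (2).

Apply Theorem 3 to the uniform distribution on $r_1,\dots,r_m$, and then apply Lemma 5. For every $k$-design $X$, the result satisfies
$$\int_\Omega\mathrm{cost}_Y\,dF\le\frac{1+\varepsilon}{m}\sum_{j=1}^m\mathrm{cost}_X(r_j).$$
The expectation of the right side over $U$ is $1+\varepsilon$ times the mean cost of $X$. ∎

## 6 Limits of Efficient Chunking

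We now show that the extra chunk, the bound on out-degree, and the threshold $\rho k$ are all needed. Fix a distribution $F$ on $[a,B]$ whose density is bounded below by a positive constant, and fix $0<\varepsilon\le1$. For constants $\gamma>1$ and $\eta>0$, let $\mathrm{Gap}(k,K)$ be the problem of distinguishing two cases.

- **Yes:** under some $k$-design, every type in $[a,B]$ pays at most $(1+\varepsilon)d(s)$.
- **No:** under every $K$-design, at least an $\eta$ fraction of the population pays at least $\gamma^nd(s)$.

Hardness of this problem applies to both objectives. It persists even if the designer may disregard any fraction smaller than $\eta$.

### 6.1 Building blocks

A *blueprint* is an acyclic graph with $P$ vertices, out-degree at most three, a source, and two sinks called the *goal* and the *trap*. Each edge has a label $(c,\delta)\in[0,\Lambda]^2$, where $\Lambda\ge1$ is a constant. Every vertex other than the sinks has an outgoing edge with $\delta=0$.

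We turn a blueprint into a task graph as follows. Let $h(u)$ be the number of edges on a longest path from $u$ to a sink. Put $\kappa=\varepsilon/(2\Lambda P)$ and $D(u)=1+\kappa\Lambda h(u)$. Replace each edge $(u,w)$ with label $(c,\delta)$ by two consecutive edges, of costs
$$\kappa c\qquad\text{and}\qquad D(u)-D(w)+\kappa(\delta-c)\ge0.$$
Join the goal to $t$ at cost $1$. At the trap $z_0$, attach the fan of Kleinberg and Oren with a rational ratio $\gamma'>1$. It has edges $(z_i,t)$ of cost $(\gamma')^i$ for $0\le i\le N$, and edges $(z_i,z_{i+1})$ of cost $0$ for $i<N$.

Backward induction gives $d(u)=D(u)$. So the first edge replacing $(u,w)$ has $(c_e,\delta_e)=\kappa(c,\delta)$. Scaling does not affect decisions, so we may reason with the labels. An agent that reaches the goal pays $d(s)$, plus its waste, plus the $\delta_e$ of the edges it traverses. This is at most $d(s)+2\kappa\Lambda P\le(1+\varepsilon)d(s)$.

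A *fork at $x$* is a vertex with a *work* edge labeled $(1,0)$ and a *wait* edge labeled $(0,x-1)$. We order the vertices so that the work edge wins ties. By default, then, exactly the types $b\le x$ work. We use four facts.

- **(F1)** Under any design, a type that waits has $b\ge x$. This is because the last chunk of the wait edge has perceived cost $x-1$.
- **(F2)** Under any $K$-design, a type that works has $S_K(b)\le x$, by Lemma 2.
- **(F3)** Under any design, if a type waits then all higher types wait, by Lemma 4.
- **(F4)** If $S_k(\theta)\le x$, then giving the work edge the geometric splitting for $\theta$ makes every $b\le\theta$ work. This is because $p_i(b)\le\min(b-1,x-1)$.

Up to scaling, each $z_i$ with $i<N$ is a fork at $\gamma'$. By (F2), a trapped type with $S_K(b)>\gamma'$ pays at least $(\gamma')^N$. We have $n=N+O(P)$ and $d(s)\le2$. So for any $\gamma\in(1,\gamma')$, some $N=O(P)$ makes this payment at least $\gamma^nd(s)$.

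We reduce from the following problem. We are given a graph $H$ whose vertices are partitioned into classes $V_1,\dots,V_m$, with no edges inside a class. We must distinguish the case where some independent set meets every class from the case where every independent set misses at least $\eta_0m$ classes.

This is NP-hard for some constant $\eta_0>0$. Indeed, by the PCP theorem (Arora et al., 1998), it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment violates an $\eta_0$ fraction of the clauses. Take one class per clause and one vertex per literal occurrence, and join opposite literals in different clauses.

### 6.2 No extra chunks

**Theorem 5.** *For every $k\ge2$ and $1<\gamma<S_k(B)$, there is $\eta>0$ such that $\mathrm{Gap}(k,k)$ is NP-hard on graphs of out-degree at most two.*

Together with Theorem 2, this shows that $S_k(B)$ is the optimal base of the approximation ratio for both objectives, unless P = NP.

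*Proof.* Choose rationals $\theta_0$ and $\gamma'$ with $\max(a,S_2(B))<\theta_0<B$ and $\gamma<\gamma'<S_k(\theta_0)$. Let $\theta_j=\theta_0+j(B-\theta_0)/m$, and call $(\theta_{j-1},\theta_j]$ *band $j$*. We use four gadgets.

- A *floor at $\theta$* is a fork at $\theta$ whose work edge leads to the trap. Unchunked, it admits all $b>\theta$. By (F1), it never admits $b<\theta$.
- A *ceiling at $\theta$* is a fork at $S_k(\theta)$ whose wait edge leads to the trap. By (F4), it can be chunked to admit all $b\le\theta$. By (F2), no $k$-design makes it admit any $b>\theta$.
- A *$j$-gate* is a floor at $\theta_{j-1}$ followed by a ceiling at $\theta_j$.
- A *switch* is a fork at $S_2(B)$. The designer can make all bands wait by leaving it unchunked, or make them all work by (F4).

The blueprint begins with forks at $\theta_0,\dots,\theta_{m-1}$, chained along their wait edges. The work edge of the fork at $\theta_j$ leads to *entrance $j$*, and the last wait edge leads to entrance $m$. Entrance $0$ is a ceiling at $\theta_0$ followed by the goal. For $j\ge1$, entrance $j$ is a $j$-gate followed by a binary tree of switches with one leaf for each $v\in V_j$. That leaf begins the *track* of $v$.

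Create one more switch for each edge of $H$, and order these switches arbitrarily. The track of $v$ visits the switches of the edges incident to $v$ in this order, and then reaches the goal. Consider the switch of an edge $vw$, with $v\in V_i$, $w\in V_j$ and $i<j$. Its wait edge leads through a new $i$-gate to the rest of the track of $v$. Its work edge leads through a new $j$-gate to the rest of the track of $w$. The blueprint is acyclic and has polynomial size.

Suppose that $v_1,\dots,v_m$ are independent, with $v_j\in V_j$. Leave the initial chain unchunked, so that band $j$ reaches entrance $j$ and all lower types reach entrance $0$. Chunk each ceiling as above, and set the trees to send band $j$ onto the track of $v_j$. The switch of each edge of $H$ is visited by at most one band, so we can set it to keep that band on its track. Every type reaches the goal.

Conversely, fix any $k$-design. Suppose that some $b_j$ in the interior of band $j$ is not trapped. This type cannot get through entrance $0$, or through an $i$-gate with $i\ne j$. So it follows the entire track of some $v_j\in V_j$.

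If two such vertices $v_i,v_j$ with $i<j$ were adjacent, then at their common switch $b_i$ would wait while $b_j>b_i$ works. This contradicts (F3), so these vertices are independent. In a No instance, the interiors of at least $\eta_0m$ bands are therefore entirely trapped. They form a constant fraction of the population. ∎

Taking one type from the interior of each band shows that the problem is also NP-hard for finite lists, and that the exponent in Theorem 3 is optimal. Under the Exponential Time Hypothesis, there is no algorithm running in time $g(m)|H|^{o(m)}$, for any computable $g$, that decides whether an independent set meets all $m$ classes (Cygan et al., 2015, Chapter 14). Hence no algorithm running in time $g(m)\cdot(\text{input length})^{o(m)}$ approximates either objective for $m$ types within a constant factor.

### 6.3 Too few extra chunks

With $K>k$ our ceilings leak, since a type slightly above $\theta$ can imitate $\theta$. We repair them using the least biased types. Keeping those types out of the trap will force a chunking that everyone else starts, which makes all other chunkings at that vertex useless.

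**Theorem 6.** *For all $2\le k\le K<\rho k$, there are $\gamma>1$ and $\eta>0$ such that $\mathrm{Gap}(k,K)$ is NP-hard on graphs of out-degree at most three.*

*Proof.* Since $S_k(a)<S_K(B)$, we can choose rationals $a<a'<\theta_0<B$ with $S_2(B)<\theta_0$ and $S_k(a')<S_K(\theta_0)$. Choose $1<\gamma<\gamma'<S_K(a)$, so that the trap is expensive for every type.

Call a ceiling at $a'$ a *sieve*. A $k$-design can make a sieve admit all of $[a,a']$. By (F2), no $K$-design makes it admit a type $b\ge\theta_0$.

Put
$$\Delta=\frac{\min(1,a-1)}4,\qquad \mu=\frac{\Delta}{B},\qquad \xi=1+\frac{1/2-\Delta}{a'-1}.$$
In the blueprint of Theorem 5, replace each ceiling at $\theta$ by a *junction* with three edges:

| Edge | Label | Leads to |
|---|---|---|
| $e_0$ | $(1,\ 0)$ | a floor at $a'$, then the successor of the old ceiling |
| $e_1$ | $(1-\mu,\ \mu(\theta-1))$ | the trap |
| $e_2$ | $(1/2+\xi,\ \Delta)$ | a sieve, then the next junction |

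Here "next" refers to a topological order of the old blueprint, and the last junction's sieve leads to the goal. We let $e_0$ win ties. The default at a junction is then $e_0$ for $b\le\theta$ and $e_1$ for $b>\theta$. It is never $e_2$.

Finally, add a new source that is a fork at $a'$. Its wait edge leads to the old source. Its work edge leads through a sieve to the first junction.

In a Yes instance, split each $e_2$ into chunks $(1/2,\xi)$. Chunk the sieves to admit $[a,a']$, and set the switches as before. At a junction, for $b\in[a,\theta]$, we have $\alpha_u(b)=b-1$ and
$$p_1(b)=\frac{b-1}{2}+\Delta\le b-1,\qquad p_2(b)=(b-1)\xi+\Delta-\frac12 .$$
Moreover, $p_2(b)\le b-1$ exactly when $b\le a'$. So the types in $[a,a']$ work at the source and complete every $e_2$. Types in $(a',\theta]$ abandon $e_2$, take $e_0$, and get through the floor. Every type reaches the goal.

Now fix a $K$-design in a No instance. If all of $[a,a')$ is trapped, we are done. Otherwise, let $b_0<a'$ be a type that is not trapped. By (F1), it works at the source and cannot get through a floor at $a'$. It must therefore complete $e_2$ at every junction. Since $e_2$ is never a default, $b_0$ starts $e_2$ at every junction.

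Both $e_0$ and $e_1$ satisfy $\delta_e\le\min(c_e,\Delta)$. By Lemma 1, every type above $b_0$ also starts $e_2$ at each junction it visits.

Consider an untrapped type $b>\theta_0$. It cannot get through a sieve. So it waits at the source, and at each junction it abandons $e_2$ and takes its default. This default must be $e_0$, which forces $b\le\theta$. Thus every junction acts as an exact ceiling on the bands. The last two paragraphs of the proof of Theorem 5 now apply unchanged. ∎

### 6.4 The mean cost

Our guarantees for mean cost disregard a small part of the population. No fixed number of extra chunks lets us avoid this.

**Proposition 1.** *Let $F$ be uniform on $[a,B]$, and fix $K\ge2$ and $\varepsilon>0$. Even on graphs of out-degree at most two, it is NP-hard to find a $K$-design whose mean cost is at most $2^{n^{1-\varepsilon}}M_2$.*

The proof is in Appendix C.

## 7 Conclusion

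We have determined when a task graph can be chunked efficiently for a heterogeneous population. A fixed number of types can be handled directly. For a continuous distribution, no efficient algorithm improves on the exponential base obtained by chunking for the most biased type, unless P = NP. Additional chunks remove this barrier for worst-case cost. One suffices when decisions are binary, and exactly $\lceil\rho k\rceil$ chunks per edge are required in general.

Some questions remain. The exponent of the running time in Theorem 4 depends on $k$ and $\rho$, and we do not know whether it must. Our results concern a budget for each edge, and it would be interesting to find the corresponding threshold for a global budget. We have also not addressed the enforced checkpoints that Halpern and Saraf propose as a second direction.

## A Edge-Chunking Proof

*Proof of Lemma 3.* Write $c=c_e$ and $\delta=\delta_e$. The function $-b\ln q_b=\sum_{j\ge1}b^{1-j}/j$ is decreasing in $b$. Hence $K\ge\rho k\ge kB/a$.

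**Case 1: $\delta>c$.** By (1), $p_i(b)=bx_i$ for $i<\ell$, and $p_\ell(b)=bx_\ell+\delta-c$. So at most $k$ chunks suffice for $b$ exactly when
$$\delta-c\le\alpha\qquad\text{and}\qquad bc+\delta-c\le k\alpha.$$
If this holds for $a$, then $Bc+\delta-c\le(B/a)(ac+\delta-c)\le K\alpha$, as required. Filling the chunks to capacity gives the splitting.

**Case 2: $\delta\le c$.** Now $p_i(b)=bx_i-\max(0,y_i-\delta)$ for every $i$. Put $z_i=y_i-\delta+\alpha$, which runs from $\alpha-\delta$ to $Z=c-\delta+\alpha\ge0$. Then $p_i(b)\le\alpha$ is equivalent to
$$z_{i-1}\ge T_b(z_i),\qquad\text{where } T_b(z)=\min(z-\alpha/b,\ q_bz).$$
The map $T_b$ is increasing and satisfies $T_b(z)\le z$. So at most $k$ chunks suffice exactly when $T_b^k(Z)\le\alpha-\delta$. In that case, setting $z_k=Z$ and $z_{i-1}=\max(T_b(z_i),\alpha-\delta)$ gives a splitting. It remains to show that $T_B^K(Z)\le T_a^k(Z)$.

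The iterate $T_b^k$ is the minimum over all $k$-fold compositions of the two affine maps defining $T_b$. It is best to do the subtractions last, so
$$T_b^k(Z)=\min_{i\in\{0,\dots,k\}}\big(q_b^{k-i}Z-i\alpha/b\big).\tag{3}$$

Let $\psi$ be the convex piecewise-linear function that interpolates $q_B^{-x}$ at the integers. Write $B/a=J+\varphi$, with $J\ge1$ an integer and $0\le\varphi<1$. Since $1+\varphi\le B/a<B$,
$$\frac1{\psi(B/a)}=q_B^{J-1}\frac{(B-1)^2}{B(B-1+\varphi)}\ \ge\ q_B^{J-1}\Big(1-\frac{1+\varphi}{B}\Big)\ \ge\ 1-\frac{J+\varphi}{B}=q_a .$$
Let $R$ be a sum of $i$ independent random variables, each taking values in $\{J,J+1\}$ with mean $B/a$. By Jensen's inequality,
$$\psi(iB/a)\le\mathbb E\,\psi(R)=\psi(B/a)^i\le q_a^{-i}.$$

The function $x\mapsto q_B^K\psi(x)Z-x\alpha/B$ is linear between consecutive integers. By (3), its minimum over the real interval $[0,K]$ is $T_B^K(Z)$. For each $i\le k$, evaluating it at $x=iB/a\le K$ gives
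$$T_B^K(Z)\le q_B^Kq_a^{-i}Z-i\alpha/a\le q_a^{k-i}Z-i\alpha/a .$$
Minimizing over $i$ completes the proof. ∎

## B Making Cells Follow Their Representatives

*Proof of Lemma 5.* We treat each vertex $u$ of out-degree two separately. We make all of $C_j$ traverse the edge that $r_j$ would traverse at $u$ under $X$, with no more waste.

Let $e$ be the default edge of types just above $1$, so that $\delta_e=0$. Let $f$ be the other edge, and write $\delta=\delta_f$ and $\alpha=\alpha_u$. We use two consequences of (1):

- Deleting leading chunks of cost $0$ changes no other chunk's perceived cost.
- Cutting a chunk in two gives two chunks whose perceived costs are at most the old one's.

### Case 1: $c_f<c_e$

Here $\delta>0$, and $L_e$ and $L_f$ cross at some $\theta>1$. By Lemma 4, there is an index $j$ such that $r_1,\dots,r_j$ traverse $e$ and the remaining representatives traverse $f$. We reproduce this without waste. Recall that a chunk of $f$ passed by one type is passed by all higher types.

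If $j=0$, chunk only $f$, using a splitting that $r_1$ passes. Otherwise put $\tau=\tau_j$ and consider two subcases.

**Case 1a: $\tau\ge\theta$.** Since $e$ is $k$-feasible for $r_j$, Lemma 2 and closeness give
$$\alpha(\tau)\ge\alpha(r_j)\ge(S_k(r_j)-1)c_e\ge(S_{k+1}(\tau)-1)c_e .$$
Chunk only $e$, greedily for type $\tau$ with bound $\alpha(\tau)$. This takes at most $k+1$ chunks. We have $p_i(1)\le0=\alpha(1)$ and $p_i(\tau)\le\alpha(\tau)$, so by concavity every $b\le\tau$ starts and completes $e$.

The first chunk has cost $x_1=c_f+\delta/(\tau-1)$, which lies in $(c_f,c_e]$. Thus $p_1(b)>L_f(b)$ for $b>\tau$, and those types take $f$ immediately.

**Case 1b: $\tau<\theta$.** If $j=m$, chunk nothing. Otherwise let $r=r_{j+1}$, for which $f$ is $k$-feasible.

If $c_f=0$, feasibility forces $r\ge\theta$. Split $f$ into two chunks of cost $0$. Types $b\ge\theta$ complete it, and lower types abandon it without waste.

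If $c_f>0$, take a splitting of $f$ into at most $k$ chunks that $r$ passes, and delete its leading zeros. Cut a small piece $\zeta>0$ off the front of its first chunk, with $\zeta\le\delta$. Split $e$ in two, with first chunk $r\zeta/(r-1)$; this is less than $c_e$ for small $\zeta$. The opening values of $e$ and $f$ are $(b-1)r\zeta/(r-1)$ and $b\zeta$. So types below $r$ start $e$, and types above $r$ start $f$. Break the tie at $r$ toward $e$ if $r=\tau$, and toward $f$ otherwise.

The first $j$ cells complete $e$, since it is their default. The other cells complete $f$, since their types are at least $r$.

### Case 2: $c_f\ge c_e$

Now $e$ is everyone's default and $\alpha(b)=(b-1)c_e$. If no representative traverses $f$, chunk nothing.

Otherwise $f$ is chunked in $X$, say into $\ell$ chunks. The types that start $f$ are closed upward, by Lemma 1. The types that pass all its chunks form an interval, since each condition is linear in $b$. So the representatives that traverse $f$ are $r_{j_1},\dots,r_{j_2}$ for some $j_1\le j_2$, and all higher representatives start $f$ and abandon it. Put $r=r_{j_1}$, $r'=r_{j_2}$ and $\tau=\tau_{j_2}$.

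We use the following observation: if $r'$ passes a chunk and a higher type $b$ fails it, then every type above $b$ also fails it.

**The upper boundary.** Suppose first that $\tau$ passes every chunk. Keep the chunking of $f$. All of $[r,\tau]$ passes it. By the observation, a type in a higher cell abandons $f$ no later than its representative does.

Suppose instead that $\tau$ fails some chunk, and let $i$ be the first. Since $r'$ passes this chunk, $x_i>c_e$. It follows that
$$p_i(1)=p_i(r')-(r'-1)x_i<0,$$
and so $y_{i-1}>\delta$ by (1). From this point on, type $b$ passes a chunk of cost $x$ that begins at progress $y$ exactly when
$$(b-1)(x-c_e)\le y-\delta.\tag{4}$$
With $w_b(y)=y-\delta+(b-1)c_e$, this says that $w_b(y+x)\le w_b(y)/q_b$.

Keep the first $i-1$ chunks, and choose the rest greedily, each as large as (4) allows for $\tau$. Type $r'$ passes the $g=\ell-i+1\le k$ old chunks that we replace. Therefore
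$$\frac{w_\tau(c_f)}{w_\tau(y_{i-1})}\le\frac{w_{r'}(c_f)}{w_{r'}(y_{i-1})}\le q_{r'}^{-g}\le q_\tau^{-(g+1)}.$$
The last step uses closeness, through $(q_\tau/q_{r'})^g\le(q_\tau/q_{r'})^k\le1/q_\tau$. So $g+1$ new chunks suffice, for a total of at most $k+1$.

Every type in $[r,\tau]$ passes the retained chunks, because $r$ and $\tau$ do. It passes the new chunks by (4). The first new chunk is smaller than the old $x_i$ and makes (4) tight for $\tau$, so every $b>\tau$ fails it.

Now consider a type in a cell above $C_{j_2}$. If its representative abandoned $f$ before chunk $i$, the observation shows that this type fails the same chunk. Otherwise the representative wasted at least $y_{i-1}$, and this type wastes at most $y_{i-1}$.

**The lower boundary.** If $j_1=1$, leave $e$ unchunked. All of $[r,\tau]$ then starts $f$.

Suppose $j_1>1$. We claim that $\delta>0$. Otherwise both opening values in $X$ would be proportional to $b-1$, so $r_1$ would start $f$, as $r$ does. Every $p_i(1)$ would be nonpositive, so $r_1$ would also pass every chunk that $r$ passes. This contradicts $j_1>1$. Also $c_f>0$, since otherwise $\alpha=0$ and the last chunk, with perceived cost $\delta$, could not be passed.

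Delete the leading zeros from our chunking of $f$, so that $p_1(1)>0$. Split $e$ in two, with first chunk $p_1(r)/(r-1)$. This is at most $c_e$ because $r$ passes the first chunk of $f$. The opening values now cross at $r$, with lower types starting $e$ and higher types starting $f$. Break the tie toward $f$ exactly when $r\in C_{j_1}$. Every type that starts $e$ completes it, so the cells below $C_{j_1}$ traverse $e$ without waste.

Each cell now traverses the same edge as its representative, with no more waste. Doing this at every vertex proves the lemma. ∎

## C Hardness for the Mean Cost

*Proof of Proposition 1.* We modify the reduction of Theorem 5, replacing its ceilings by tolls. Choose a rational constant $\omega\in(0,B-a)$ with $S_2(a+\omega)<a$, and a rational $\gamma'\in(1,S_K(a))$. For an integer $R\ge2$, put $\theta_0=a$ and $\theta_j=a+\omega R^{j-m}$ for $1\le j\le m$. Band $j$ then has probability $\Theta(R^{j-m})$.

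Switches are now forks at $S_2(\theta_m)$. The initial chain has forks at $\theta_1,\dots,\theta_m$. Their work edges lead to entrances $1,\dots,m$, and the last wait edge leads to the goal. By (F1), no type in the interior of a band can use that last edge.

Replace the ceiling of each $j$-gate by a vertex with a single edge labeled $(1,0)$. In the task graph, this produces an edge of cost $\kappa$. Replace that edge by a fan with the same endpoints, whose direct edges cost $\kappa,\kappa\gamma',\kappa(\gamma')^2,\dots$. End the fan at the first cost that is at least $R^{m-j}$. Distances are unchanged. By (F2), every type that enters the fan pays this last cost, under every $K$-design. Make the trap cost at least $R^m$. The resulting graph has $n=O(P(m\log R+\log P))$ vertices.

Suppose an independent set meets every class. Set the switches as before, using two chunks each, and chunk nothing else. Band $j$ goes only through $j$-gates and pays $O(PR^{m-j})$. Types above $\theta_m$ pay $O(1)$. Hence $M_2=O(mP)$.

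Suppose there is no such set, and fix a $K$-design. By the argument using (F3), there is a band $j$ in which every interior type is either trapped or goes through an $i$-gate with $i\ne j$. The floors force $i<j$. All these types therefore pay at least $R^{m-j+1}$, and the mean cost is $\Omega(R)$.

Take $R=2^{P^C}$ for an integer constant $C$. Then $n=O(P^{C+2})$, and the two cases differ by a factor of $\Omega(R/(mP))$. For sufficiently large $C$ and $P$, this exceeds $2^{n^{1-\varepsilon}}$.

Finally, the mean cost of a given design can be computed in polynomial time, because an agent's behavior changes only where two perceived-cost lines cross. An approximation algorithm would therefore distinguish the two cases. ∎
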